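\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\Complex}{\mathbb C}
\newcommand{\Real}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ret}{\mathcal T}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\dz}[1]{\Vert#1\Vert_{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Torus equivariant Szeg\H{o} kernels without cut-off]
{Full asymptotics and sharp remainders for torus equivariant Szeg\H{o} kernels without cut-off}
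\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact strongly pseudoconvex CR manifold of dimension $2n+1$ with a CR torus action and a transversal generator $T$, and let $S_k(x)$ be the Szeg\H{o} kernel function of the CR functions of $T$-weight between $0$ and $k$. Herrmann, Hsiao and Li found the leading term of $S_k(x)$. We prove a full asymptotic expansion, uniformly on $X$ and with all derivatives. Besides local terms, it contains oscillating series over the return times of the flow of $T$. We also determine the maximal size of the oscillating part up to constant factors, uniformly in $x$ and $k$. On a non-closed orbit its growth exponent is $n-1/(2\omega)$, where $\omega$ is the Diophantine exponent of the frequencies of the orbit.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction and statement of the main results}\label{s:intro}

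Let $X$ be a compact strongly pseudoconvex CR manifold on which a torus acts by CR automorphisms. The basic example is an irregular Sasakian manifold, where the torus is the closure of the Reeb flow. In this setting Herrmann, Hsiao and Li~\cite{HHL20} introduced two sums of torus equivariant Szeg\H{o} kernels: $S_{k,\tau}(x)$, formed with a smooth cut-off function $\tau$, and the sharply truncated sum $S_k(x)$. They proved a full asymptotic expansion for the first. For the second they found the leading term at each point, and they pointed out the difficulty of a full expansion. In this paper we obtain that expansion (see Theorem~\ref{t:exp}), and we find the exact size of its oscillating part (see Theorems~\ref{t:rem} and~\ref{t:dio}).

We first fix the setting; further notation is collected in Section~\ref{s:prelim}. Throughout, $(X,T^{1,0}X)$ is compact, connected and of dimension $2n+1$, $n\geq1$. The torus $T^d$ acts effectively on $X$, and $T_1,\ldots,T_d$ are the generators of its circle factors. Connectedness and effectiveness are no restriction, since one can pass to a component and divide by the kernel of the action. Our hypotheses are those of~\cite{HHL20}.

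\begin{ass}\label{a:main}
The action preserves $T^{1,0}X$. The real numbers $\mu_1,\ldots,\mu_d$ are linearly independent over $\mathbb Q$, and $T=\mu_1T_1+\cdots+\mu_dT_d$ satisfies
\[\Complex TX=T^{1,0}X\oplus T^{0,1}X\oplus\Complex T.\]
If $\xi$ is the real $1$-form with $\xi(T)=1$ which annihilates $T^{1,0}X$, then the Levi form $\mathcal L_x(Z,\ol W)=\frac1{2i}d\xi(Z,\ol W)$ is positive definite on $T^{1,0}_xX$ for all $x\in X$.
\end{ass}

In the notation of~\cite{HHL20}, $\xi=-\omega_0$. Choose a torus invariant Hermitian metric on $\Complex TX$ for which the three summands above are orthogonal and $T$ has length one. It gives $X$ a volume form, a Riemannian distance $\rho$ and a Levi-Civita connection $\nabla$. The flow of $T$ is written $x\mapsto t\circ x$.

For $p\in\Z^d$ put $\lambda_p=\mu_1p_1+\cdots+\mu_dp_d$. Let $S_p(y,x)$ be the kernel of the orthogonal projection of $L^2(X)$ onto the CR functions which transform under $T^d$ by the character $p$. These kernels are smooth, and only finitely many of those with $\lambda_p$ in a bounded set are non-zero~\cite[Lemma 4.6]{HHL17}. For real $k$ and a bounded function $\tau$ with compact support, put
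\begin{equation}\label{e:def}
S_{k,\tau}(y,x)=\sum_{p\in\Z^d}\tau\Big(\frac{\lambda_p}k\Big)S_p(y,x)\quad(k>0),\qquad
S_k(x)=\sum_{0\leq\lambda_p\leq k}S_p(x,x)\quad(k\geq0),
\end{equation}
and $S_{k,\tau}(x)=S_{k,\tau}(x,x)$. The two main results of~\cite{HHL20} are
\begin{gather}
S_{k,\tau}(x)\sim\sum_{j=0}^\infty k^{n+1-j}a_j(x)\int\tau(t)t^{n-j}dt\quad\text{in $C^\infty(X)$, for }\tau\in C_0^\infty(\Real_+),\label{e:smooth}\\
\lim_{k\to\infty}k^{-n-1}S_k(x)=\frac{a_0(x)}{n+1}\quad\text{for each }x\in X,\qquad a_0(x)=\frac{\det\mathcal L_x}{2\pi^{n+1}}.\label{e:lead}
\end{gather}
We have written \eqref{e:smooth} in the form due to Chang, Herrmann and Hsiao~\cite{CHH25}, who also computed $a_1$.\footnote{In the arXiv version of~\cite{HHL20} the leading coefficient is printed with $\abs\tau^2$. With the definition \eqref{e:def} it is linear in $\tau$.} Herrmann, Hsiao, Marinescu and Shen~\cite{HHMS23} extended the smooth expansion to general Toeplitz operators, and Palmieri and Shen~\cite{PS26} identified all the $a_j$ for the contact volume form.

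Less is known about the sharp truncation. Boutet de Monvel and Guillemin~\cite{BG81} proved the integrated Weyl law for Toeplitz operators with remainder $O(k^n)$. Paoletti~\cite{P09} proved the pointwise law with the same remainder on circle bundles. Two-term pointwise laws, with a little-$o$ remainder, were obtained by Zelditch and Zhou~\cite{ZZ18} for partial Bergman kernels and by Zelditch~\cite{Z20} on Grauert tubes. The individual kernels $S_p$, with $p$ on a fixed ray, are studied in~\cite{P12,Sh19}.

Our expansion uses the following local data, described in Section~\ref{s:local}. Finitely many small open sets $U$ cover $X$. For $x\in U$ and $y$ near $x$, the Szeg\H{o} kernel has a phase $\varphi(y,x)=\theta(y,x)+i\psi(y,x)$ and amplitudes $a_j(y,x)$ with $a_j(x,x)=a_j(x)$. The equation $\theta(y,x)=0$ defines a small disc $\Sigma_x$ through $x$, transversal to $T$, on which $\psi(y,x)$ is comparable to $\rho(y,x)^2$. Let
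\[\Ret(x)=\set{t\in\Real\setminus\set0;\ t\circ x\in\Sigma_x}\]
be the discrete set of return times. A sum over $\Ret(x)$ means the limit of the sums over $\abs t\leq\Lambda$ as $\Lambda\to\infty$. Define
\begin{equation}\label{e:Q}
Q_j(x,k)=-k^{j-n}\sum_{q=0}^j\ \sum_{t\in\Ret(x)}\frac{e^{-ikt}}{(it)^{q+1}}\,
a_{j-q}(t\circ x,x)\,\frac{\pr^q}{\pr k^q}\Big(k^{n-j+q}e^{-k\psi(t\circ x,x)}\Big).
\end{equation}
The size of these series is governed by the recurrence function
\begin{equation}\label{e:Theta}
\Theta_N(x,k)=\sup_{t\geq1}\frac1{t\,\big(1+k\rho(t\circ x,x)^2\big)^N}\leq1,\qquad N\in\N.
\end{equation}
Finally, put $P_j(k)=k^{n+1-j}/(n+1-j)$ for $j\neq n+1$, and $P_{n+1}(k)=\log k$. As with Fourier series, the expansion represents the mean value at a jump. So let
\[S_k^*(x)=S_k(x)-\frac12\sum_{\lambda_p=k}S_p(x,x),\]
which equals $S_k(x)$ outside a discrete set of $k$. Our first result is the full expansion.

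\begin{theorem}\label{t:exp}
Under Assumption~\ref{a:main}, the series \eqref{e:Q} converge to smooth functions of $x\in U$. For all $j,\ell\in\N_0$ and $N\in\N$,
\begin{equation}\label{e:Qbound}
|\nabla^\ell Q_j(x,k)|\leq C_{j,\ell,N}\,k^{\ell/2}\,\Theta_N(x,k),\qquad x\in U,\ k\geq1.
\end{equation}
There is a function $a_*\in C^\infty(X)$ such that, for all $J\geq n+1$, $\ell\in\N_0$ and $k\geq1$,
\begin{equation}\label{e:exp}
\Big\Vert S_k^*-a_*-\sum_{j=0}^JP_j(k)\,a_j-\sum_{j=0}^{J-1}k^{n-j}Q_j(\cdot,k)\Big\Vert_{C^\ell(U)}\leq C_{J,\ell}\,k^{n-J+\ell/2}.
\end{equation}
\end{theorem}

No Diophantine condition on $\mu$ is needed, and the estimates are uniform across the singular orbits of the torus. For a free circle action with $\mu_1=1$ and $k\notin\Z$ one finds $Q_0=a_0(x)(\frac12-k+\lfloor k\rfloor)$, and \eqref{e:exp} is the Euler--Maclaurin formula for a sum of Bergman kernels.

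Next we ask how well the local terms alone approximate $S_k$. Put
\begin{equation}\label{e:R}
R_k(x)=S_k(x)-\sum_{j=0}^n\frac{a_j(x)}{n+1-j}\,k^{n+1-j},\qquad k\geq0.
\end{equation}
Thus \eqref{e:lead} says that $R_k(x)=o(k^{n+1})$ for each $x$. Our second result gives matching upper and lower bounds.

\begin{theorem}\label{t:rem}
Under Assumption~\ref{a:main}, there is a constant $C\geq1$ such that, for all $x\in X$ and all $k\geq1$,
\begin{equation}\label{e:two}
C^{-1}k^n\,\Theta_n(x,k)\leq\sup_{0\leq\lambda\leq k}\abs{R_\lambda(x)}\leq Ck^n\,\Theta_n(x,k).
\end{equation}
Moreover, for all $\ell\in\N_0$ and $N\in\N$,
\begin{equation}\label{e:upper}
|\nabla^\ell R_k(x)|\leq C_{\ell,N}\,k^{n+\ell/2}\,\Theta_N(x,k),\qquad x\in X,\ k\geq1.
\end{equation}
\end{theorem}

At a fixed point $x$, \eqref{e:two} becomes an arithmetic statement. The torus orbit of $x$ is a quotient group of $T^d$. Identify it with $\Real^r/\Z^r$, $r=r(x)\geq1$, so that $t\circ x$ corresponds to $t\nu$ for some $\nu\in\Real^r$. Let $\dz\cdot$ be the distance to the integer lattice in the maximum norm. For $r\geq2$ put $\alpha=(\nu_2/\nu_1,\ldots,\nu_r/\nu_1)$ and
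\[\omega(\alpha)=\sup\set{v>0;\ \dz{q\alpha}\leq q^{-v}\text{ for infinitely many }q\in\N}\in\Big[\frac1{r-1},\infty\Big].\]

\begin{theorem}\label{t:dio}
Under Assumption~\ref{a:main}, the following holds at every $x\in X$ as $k\to\infty$.
\begin{enumerate}
\item[(i)] $R_k(x)$ is never $o(k^{n-(r-1)/2})$. It is $o(k^n)$ if and only if $r\geq2$, that is, if and only if the $T$-orbit of $x$ is not closed.
\item[(ii)] Let $r\geq2$ and $0<\gamma\leq n$. Then $R_k(x)=O(k^{n-\gamma})$ if and only if $\inf_{q\in\N}q\dz{q\alpha}^{2\gamma}>0$. In particular,
\begin{equation}\label{e:exponent}
\limsup_{k\to\infty}\frac{\log\abs{R_k(x)}}{\log k}=n-\frac1{2\omega(\alpha)}.
\end{equation}
\item[(iii)] Suppose that the $\mu_j$ are algebraic, or that $\mu$ lies outside a certain null set of $\Real^d$ which depends only on $d$. Then the left side of \eqref{e:exponent} equals $n-\frac{r(x)-1}2$.
\end{enumerate}
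\end{theorem}

Since $r\leq n+1$ (see Lemma~\ref{l:rec}), part (i) shows that there is no point at which the series $Q_j$ can be left out of \eqref{e:exp}. Our last result determines in which $C^\ell$ norms the limit \eqref{e:lead} holds.

\begin{theorem}\label{t:C2}
Under Assumption~\ref{a:main}, for $\ell\in\N_0$ and $k\geq1$,
\begin{equation}\label{e:Cl}
\Big\Vert k^{-n-1}S_k-\frac{a_0}{n+1}\Big\Vert_{C^\ell(X)}\leq C_\ell\,k^{\ell/2-1}.
\end{equation}
Thus \eqref{e:lead} holds in $C^1(X)$. It holds in $C^2(X)$ if and only if $d=1$ and the action is free, and then it holds in $C^\infty(X)$.
\end{theorem}

The only microlocal input is the smooth expansion of~\cite{HHMS23,CHH25}, recalled as Theorem~\ref{t:known}. Several of our ideas have earlier sources. The series $Q_0$ is modelled on Safarov's $Q$-function~\cite{SV97}, which is also used in~\cite{ZZ18,Z20}. That function is built from exact returns, whereas we sum over near returns. The Gaussian factors and the loss $k^{\ell/2}$ are familiar from orbifolds and circle actions~\cite{DLM06,HHL18}. Improving Weyl remainders by non-recurrence goes back to Duistermaat and Guillemin~\cite{DG75}; quantitative upper bounds are given by Canzani and Galkowski~\cite{CG23} and Savale~\cite{Sa23}. Lemma~\ref{l:spec} is in the spirit of the tube estimates of Canzani and Galkowski. Lower bounds obtained by testing against the wave kernel appear in the work of Jakobson and Polterovich~\cite{JP07}.

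\section{Preliminaries}\label{s:prelim}

\subsection{Some standard notations}

We write $\N=\set{1,2,\ldots}$, $\N_0=\N\cup\set0$ and $\Real_+=(0,\infty)$. Unless stated otherwise, $k\geq1$ is real, and $C,c$ are positive constants independent of $k$ and of the points of $X$. They may depend on the geometric data, on fixed cut-off functions and on indices such as $j,\ell,q,J,M,N$. The notation $O(k^{-\infty})$ means $O(k^{-M})$ for every $M$, with all derivatives.

The torus acts by isometries and preserves $\xi$. In particular, $T$ is the Reeb field of $\xi$. A smooth complex covariant tensor field $u$ on $X$ has an $L^2$-orthogonal Fourier decomposition $u=\sum_{p\in\Z^d}u_p$. Integration by parts on $T^d$ gives $\norm{u_p}_{C^\ell}\leq C(1+\abs p)^{-d-1}\norm u_{C^{\ell+d+1}}$. Write $A=-iT$, where $T$ acts by the Lie derivative. For a bounded function $f$ on $\Real$ put $f(A)u=\sum_pf(\lambda_p)u_p$. Then
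\begin{equation}\label{e:calc}
\norm{f(A)u}_{C^\ell}\leq C\sup\abs f\,\norm u_{C^{\ell+d+1}}.
\end{equation}
If $f_m\to f$ pointwise and boundedly, then $f_m(A)u\to f(A)u$ in $C^\infty$. The operator $e^{itA}$ is the pull-back by the flow.

On a kernel $F(y,x)$ the operator $f(A)$ always acts in the first variable $y$. The statements above remain true when derivatives in the parameter $x$ are included.

\subsection{Weighted Szeg\H{o} kernels and return times}\label{s:local}

The Szeg\H{o} projection $\Pi$ commutes with the torus action. Hence, for $\tau\in C_0^\infty(\Real_+)$, $S_{k,\tau}$ is the kernel of $\tau(k^{-1}\Pi A\Pi)$. The manifold $X$ is embeddable, also when $n=1$, because it has a transversal CR flow; see~\cite[Section 1]{HHMS23}. So we can apply~\cite[Theorem 1.1]{HHMS23}, together with~\cite[Theorems 1.1 and 1.3]{CHH25} in the case of a CR Reeb field. These results rest on the theorem of Boutet de Monvel and Sj\"ostrand~\cite{BS76}, and they give the following.

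\begin{theorem}\label{t:known}
Every point of $X$ has a coordinate neighborhood $D=D'\times(-\delta,\delta)$, with coordinates $x=(x',x_{2n+1})$ and $T=\pr/\pr x_{2n+1}$, and there are functions $\varphi,a_0,a_1,\ldots\in C^\infty(D\times D)$ with the following properties. First,
\begin{equation}\label{e:phase}
\begin{gathered}
\operatorname{Im}\varphi\geq0,\qquad\varphi(x,x)=0,\qquad d_y\varphi(y,x)|_{y=x}=-d_x\varphi(y,x)|_{y=x}=\xi(x),\\
T_y\varphi=-T_x\varphi=1,\qquad T_ya_j=T_xa_j=0,\qquad a_0(x,x)=\frac{\det\mathcal L_x}{2\pi^{n+1}}.
\end{gathered}
\end{equation}
Second, for $\tau\in C_0^\infty(\Real_+)$ and $J,\ell\in\N_0$,
\begin{equation}\label{e:known}
S_{k,\tau}(y,x)=\sum_{j=0}^Ja_j(y,x)\int e^{i\lambda\varphi(y,x)}\tau\Big(\frac\lambda k\Big)\lambda^{n-j}d\lambda+O(k^{n-J+\ell})
\end{equation}
in the $C^\ell$ norm on compact subsets of $D\times D$. Moreover, $S_{k,\tau}=O(k^{-\infty})$ on compact subsets of $X\times X$ which do not meet the diagonal.
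\end{theorem}

Write $\varphi=\theta+i\psi$ with $\theta,\psi$ real. By \eqref{e:phase}, the functions $\psi$, $a_j$ and $\theta-y_{2n+1}+x_{2n+1}$ depend only on $(y',x')$. The next property of the phase is standard, and we include a proof for convenience.

\begin{lemma}\label{l:psi}
After shrinking $D$, we have $c\abs{y'-x'}^2\leq\psi(y,x)\leq C\abs{y'-x'}^2$ on $D\times D$.
\end{lemma}

\begin{proof}
Let $W,W'$ be complex vector fields on $D\times D$ with $W\varphi=W'\varphi=0$ at $(x,x)$. By \eqref{e:known} with $J$ large,
\begin{equation}\label{e:hess}
WW'S_{k,\tau}(x,x)=ik^{n+2}a_0(x)\,(WW'\varphi)(x,x)\int\tau(s)s^{n+1}ds+O(k^{n+1}).
\end{equation}
Let $Z$ be a section of $T^{1,0}X$. Since $\ol Z_yS_{k,\tau}=Z_xS_{k,\tau}=0$, \eqref{e:hess} shows that $Z_y\ol Z_y\varphi$, $\ol Z_y\ol Z_y\varphi$ and $Z_yZ_x\varphi$ vanish on the diagonal. As $Z_y\varphi$ vanishes on the diagonal, so does $(Z_y+Z_x)Z_y\varphi$, and hence so does $Z_yZ_y\varphi$. Therefore, on the diagonal,
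\[(Z_y+\ol Z_y)^2\varphi=\xi([\ol Z,Z])=2i\mathcal L(Z,\ol Z).\]
Thus $\psi$ and $d\psi$ vanish at $y'=x'$, and the Hessian of $\psi$ in $y'$ is positive definite there. Taylor's formula completes the proof.
\end{proof}

Choose a neighborhood $U\Subset D$ of the given point and a number $0<\eps<\frac12$. For $x\in\ol U$ put
\[B_x=\set{y\in D;\ \abs{y'-x'}\leq\eps,\ \abs{\theta(y,x)}\leq\eps},\qquad\Sigma_x=\set{y\in B_x;\ \theta(y,x)=0}.\]
We take $U$ and $\eps$ so small that all the $B_x$ lie in one compact subset of $D$, and that $y\mapsto(y'-x',\theta(y,x))$ maps $B_x$ diffeomorphically onto $\set{\abs v\leq\eps}\times[-\eps,\eps]$. On $B_x$ the distance $\rho(y,x)$ is comparable to $\abs{y'-x'}+\abs{\theta(y,x)}$.

Multiply all $a_j$ by a cut-off function of $y'-x'$ which equals $1$ near $0$, so that they vanish for $\abs{y'-x'}\geq\eps/2$. By Lemma~\ref{l:psi}, \eqref{e:known} remains true. These are the data used in \eqref{e:Q}.

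Since $T_y\theta=1$, we have
\begin{equation}\label{e:visits}
\begin{gathered}
\set{s\in\Real;\ s\circ x\in B_x}=\bigcup_{t\in\Ret(x)\cup\set0}[t-\eps,t+\eps],\\
\theta(s\circ x,x)=s-t\quad\text{and}\quad(s\circ x)'=(t\circ x)'\qquad\text{for }s\in[t-\eps,t+\eps].
\end{gathered}
\end{equation}
The intervals are disjoint, because $s$ determines $t=s-\theta(s\circ x,x)$. Hence distinct points of $\Ret(x)\cup\set0$ are more than $2\eps$ apart.

For the rest of the paper we fix $\chi\in C_0^\infty((-\eps/2,\eps/2))$ with $\chi\geq0$ and $\chi=1$ near $0$. We also write $\iota_s(x)=(s\circ x,x)$.

\section{Upper bounds for sums over return times}\label{s:sums}

This section proves Proposition~\ref{p:sum}, which contains \eqref{e:Qbound}. The series with $q=0$ in \eqref{e:Q} are in general not absolutely convergent, so we need cancellation. We find it by writing their tails as functions of $A$.

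\subsection{The recurrence function}

Fix $N\in\N$. For $x\in X$ and $k\geq1$ put
\[w(y,x)=\frac1{1+k\rho(y,x)^2},\qquad w_t=w(t\circ x,x),\qquad L=\frac1{\Theta_N(x,k)}\geq1.\]
The flow is isometric, so $w_{-t}=w_t$.

\begin{lemma}\label{l:rec}
The following estimates are uniform in $x$ and $k$.
\begin{enumerate}
\item[(i)] For every $t_0>0$ there is $C$ such that $w_t^N\leq C\abs t/L$ for $\abs t\geq t_0$.
\item[(ii)] For every closed ball $Y\subset X$ of radius $\frac12k^{-1/2}$, the set $\set{t\in[-L,L];\ t\circ x\in Y}$ has measure at most $Ck^{-1/2}$.
\item[(iii)] $\int_{-L}^Lw_t^{n+1}dt\leq Ck^{-1/2}$.
\item[(iv)] We have $d\leq n+1$ and $\Theta_N(x,k)\geq ck^{-n/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take an integer $m\geq1/t_0$. The triangle inequality gives $\rho((mt)\circ x,x)\leq m\rho(t\circ x,x)$. Hence $w_t^N\leq m^{2N}w_{mt}^N\leq m^{2N+1}\abs t/L$.

(ii) Since $\abs T=1$ and $X$ is compact, there is $t_0>0$ with $\rho(t\circ x,x)\geq\abs t/2$ for $\abs t\leq t_0$. Suppose that $t_1\circ x$ and $t_2\circ x$ lie in $Y$, and put $t=t_1-t_2$. Then $\rho(t\circ x,x)\leq k^{-1/2}$. So either $\abs t\leq2k^{-1/2}$, or $\abs t\geq t_0$, in which case (i) gives $\abs t\geq cL$. Cut $[-L,L]$ into a bounded number of intervals shorter than $cL$. Each of them meets our set in a set of diameter at most $2k^{-1/2}$.

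(iii) For $m\in\N_0$, the ball of radius $2^mk^{-1/2}$ about $x$ is covered by $C2^{(2n+1)m}$ balls of radius $\frac12k^{-1/2}$. By (ii), the integral is at most $Ck^{-1/2}\sum_{m\geq0}2^{(2n+1)m}2^{-(2n+2)m}$.

(iv) The $T_j$ commute and the functions $\xi(T_j)$ are invariant, so $d\xi(T_i,T_j)=0$. An effective torus action on a connected manifold has a free orbit. At a point of this orbit, $\operatorname{span}(T_j)\cap\ker\xi$ is an isotropic subspace of dimension $d-1$ in the symplectic space $(\ker\xi,d\xi)$ of dimension $2n$. Hence $d-1\leq n$.

By Dirichlet's theorem there is an integer $1\leq q\leq Ck^{(d-1)/2}$ with $\dz{q\mu_j/\mu_1}\leq k^{-1/2}$ for all $j$. Put $t=2\pi mq/\abs{\mu_1}$, where $m\geq\abs{\mu_1}$ is a fixed integer. Then $1\leq t\leq Ck^{n/2}$ and $\rho(t\circ x,x)\leq Ck^{-1/2}$, which proves the bound.
\end{proof}

\subsection{An estimate on short spectral intervals}

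On covariant tensor fields we use the twisted connection
\[\nabla_ku=\nabla u-ik\,\xi\otimes u.\]
It commutes with the torus action, and therefore with every $f(A)$.

\begin{lemma}\label{l:spec}
Let $x$, $k$ and $L$ be as above. Let $u$ be a smooth covariant tensor field with
\begin{equation}\label{e:peak}
\abs{\nabla_k^mu(y)}\leq k^{(m+1)/2}\,w(y,x)^{2n+2},\qquad y\in X,\quad0\leq m\leq n+1.
\end{equation}
If $\abs{h(\lambda)}\leq(1+L\abs{\lambda-k})^{-2}$ on $\Real$, then $\abs{(h(A)u)(x)}\leq C/L$. The constant depends only on the geometric data, on $N$ and on the rank of $u$.
\end{lemma}

\begin{proof}
Decompose $\Real$ into the intervals $[k+j/L,k+(j+1)/L)$, $j\in\Z$. On the $j$-th interval $\abs h\leq C(1+\abs j)^{-2}$. So it suffices to prove $\abs{(f(A)u)(x)}\leq C/L$ whenever $\abs f\leq1$ and $f$ vanishes outside an interval $I=[\lambda_0,\lambda_0+1/L]$. Put
\[\norm v_{(k)}^2=\sum_{m=0}^{n+1}k^{-m}\norm{\nabla_k^mv}_{L^2}^2.\]

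\emph{Step 1: an $L^2$ bound.} Let $u^m=k^{-m/2}\nabla_k^mu$, $m\leq n+1$. The triangle inequality gives $w(t\circ y,x)\,w(y,x)\leq2w_t$. Also $\int_Xw(y,x)^{n+1}dy\leq Ck^{-n-1/2}$. Hence, by \eqref{e:peak},
\[|(e^{itA}u^m\,|\,u^m)|\leq k\int_X\big(w(t\circ y,x)\,w(y,x)\big)^{2n+2}dy\leq Ck^{1/2-n}w_t^{n+1}.\]
The Fej\'er function $\lambda\mapsto\frac1L\int_{-L}^L(1-\frac{\abs t}L)e^{it(\lambda-\lambda_0)}dt$ is non-negative on $\Real$ and at least $\frac12$ on $I$. By orthogonality of the Fourier components and Lemma~\ref{l:rec}(iii),
\begin{equation}\label{e:step1}
\norm{f(A)u}_{(k)}^2\leq\sum_{m=0}^{n+1}\frac2L\int_{-L}^L|(e^{itA}u^m\,|\,u^m)|\,dt\leq\frac{Ck^{-n}}L.
\end{equation}

\emph{Step 2: restriction to the orbit.} For every smooth tensor field $v$ and every $y\in X$,
\begin{equation}\label{e:sob}
\abs{v(y)}^2\leq Ck^{n+1/2}\int_{\rho(z,y)\leq\frac12k^{-1/2}}\ \sum_{m=0}^{n+1}k^{-m}\abs{\nabla_k^mv(z)}^2dz.
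\end{equation}
To see this, take normal coordinates at $y$, and let $l$ be the linear function with $dl=\xi(y)$ at $y$. Conjugation by $e^{ikl}$ replaces $\xi$ in $\nabla_k$ by $\xi-dl$, which vanishes at $y$. After the coordinates are dilated by $\sqrt k$, the coefficients of the connection and all their derivatives are bounded on a fixed small ball, uniformly in $y$ and $k$. Now \eqref{e:sob} is the Sobolev embedding $H^{n+1}\subset C^0$ in dimension $2n+1$.

Put $y=t\circ x$ in \eqref{e:sob} and integrate over $t\in[0,L]$. By Lemma~\ref{l:rec}(ii), each $z$ is counted for a set of times of measure at most $Ck^{-1/2}$. Thus
\begin{equation}\label{e:step2}
\int_0^L\abs{v(t\circ x)}^2dt\leq Ck^n\norm v_{(k)}^2.
\end{equation}

\emph{Step 3: the pointwise bound.} Let $v=f(A)u$ and $\tilde v=L(A-\lambda_0)v$. The function $L(\lambda-\lambda_0)f(\lambda)$ satisfies the same hypotheses as $f$, so \eqref{e:step1} holds for both $v$ and $\tilde v$. The curve $\eta(t)=e^{-it\lambda_0}(e^{itA}v)(x)$ lies in the fiber over $x$. It satisfies $\abs{\eta(t)}=\abs{v(t\circ x)}$ and $L\abs{\eta'(t)}=\abs{\tilde v(t\circ x)}$. By \eqref{e:step2} and \eqref{e:step1},
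\[\abs{v(x)}^2=\abs{\eta(0)}^2\leq\frac2L\int_0^L\big(\abs\eta^2+L^2\abs{\eta'}^2\big)dt
\leq\frac{Ck^n}L\big(\norm v_{(k)}^2+\norm{\tilde v}_{(k)}^2\big)\leq\frac C{L^2}.\qedhere\]
\end{proof}

\subsection{Sums over return times}

\begin{definition}\label{d:B}
Let $\mathcal B$ be the set of families $b_k\in C^\infty(D\times U)$, $k\geq1$, which depend only on $(y',x')$, vanish for $\abs{y'-x'}\geq\eps/2$, and satisfy
\[|\pr^\beta b_k(y,x)|\leq C_{\beta,M}\,k^{\abs\beta/2}\big(1+k\abs{y'-x'}^2\big)^{-M}\]
for all multi-indices $\beta$ and all $M\in\N$.
\end{definition}

Lemma~\ref{l:psi} gives $|\pr^\beta(k\psi)|\leq Ck^{\abs\beta/2}(1+k\abs{y'-x'}^2)$ on the support of $a_j$, as well as the Gaussian decay of $e^{-k\psi}$. Therefore
\begin{equation}\label{e:inB}
(k\psi)^me^{-k\psi}a_j\in\mathcal B\qquad\text{for all }m,j\in\N_0.
\end{equation}

\begin{proposition}\label{p:sum}
Let $(b_k)\in\mathcal B$ and $q\in\N$. Then the series
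\[H(x,k)=\sum_{t\in\Ret(x)}t^{-q}e^{-ikt}\,b_k(t\circ x,x)\]
converges to a smooth function of $x\in U$, and $|\nabla^\ell H(x,k)|\leq C_{\ell,N}\,k^{\ell/2}\,\Theta_N(x,k)$ for all $\ell\in\N_0$ and $N\in\N$.
\end{proposition}

\begin{proof}
Put $\chi_1=\chi/\int\chi$ and
\[F(y,x)=\sqrt k\,\chi_1\big(\sqrt k\,\theta(y,x)\big)\,e^{ik\theta(y,x)}\,b_k(y,x),\]
extended by zero to a smooth function on $X\times U$. On $X\times U$ consider the $1$-form $\tilde\xi=\xi(y)-\xi(x)$ and the connection $\tilde\nabla_k=\nabla-ik\tilde\xi$, where $\nabla$ belongs to the product metric.

The coefficients of $d\theta-\tilde\xi$ depend only on $(y',x')$, and they vanish at $y'=x'$ by \eqref{e:phase}. So the derivatives of order $m$ of $k(d\theta-\tilde\xi)$ are $O\big(k^{(m+1)/2}(1+\sqrt k\abs{y'-x'})\big)$. On the support of $F$ we have $\abs\theta\leq k^{-1/2}$, and hence $1+k\rho(y,x)^2\leq C(1+k\abs{y'-x'}^2)$. It follows that
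\begin{equation}\label{e:F}
|\tilde\nabla_k^mF(y,x)|\leq C_{m,M}\,k^{(m+1)/2}\,w(y,x)^M\qquad\text{for all }m,M.
\end{equation}

The map $\iota_s$ is the graph of an isometry which preserves $\xi$. So its differential is parallel, and $\iota_s^*\tilde\xi=0$. Thus $\nabla^\ell\iota_s^*G=\iota_s^*\tilde\nabla_k^\ell G$ for every smooth function $G$ on $X\times U$, and
\begin{equation}\label{e:pull}
|\nabla^\ell\iota_s^*G|(x)\leq2^{\ell/2}\,|\tilde\nabla_k^\ell G|(s\circ x,x)\qquad\text{for all }s\in\Real.
\end{equation}

By \eqref{e:visits}, the term of $H$ with index $t$ is the integral of $e^{-iks}\iota_s^*[(s-\theta)^{-q}F]$ over $s\in[t-\eps,t+\eps]$. Hence the partial sum over $\abs t\leq\Lambda$ differs by $O(1/\Lambda)$ from
\begin{equation}\label{e:int}
\int_{\eps\leq\abs s\leq\Lambda}e^{-iks}\,\iota_s^*\big[(s-\theta)^{-q}F\big]\,ds.
\end{equation}

Fix $x_0\in U$, and form $L$ and $w_s$ with the point $x_0$. Choose an even function $\zeta\in C^\infty(\Real)$ with $\zeta=0$ on $[-\frac12,\frac12]$ and $\zeta=1$ outside $(-1,1)$. Note that $\zeta(s/L)=0$ for $\abs s\leq\eps$. With the Kronecker symbol $\delta_{q1}$, write
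\[(s-\theta)^{-q}=\delta_{q1}\frac{\zeta(s/L)}s+f(s,\theta).\]
For $\abs\theta\leq\eps/2$, the function $f$ and all its $\theta$-derivatives are $O(\abs s^{-1})$ when $\abs s\geq\eps$, and $O(s^{-2})$ when $\abs s\geq L$.

The part of \eqref{e:int} which contains $f$ therefore converges absolutely as $\Lambda\to\infty$, with all $x$-derivatives, uniformly on $U$. By \eqref{e:F} and \eqref{e:pull}, the $\ell$-th derivative of the limit at $x_0$ is at most
\[Ck^{\ell/2}\Big(\sqrt k\int_{\eps\leq\abs s\leq L}\frac{w_s^{N+n+1}}{\abs s}\,ds+\sqrt k\int_{\abs s\geq L,\ \iota_s(x_0)\in\operatorname{supp}F}\frac{ds}{s^2}\Big).\]
The first term in parentheses is $O(1/L)$ by Lemma~\ref{l:rec}(i) and (iii). In the second, $s$ lies within $\eps k^{-1/2}$ of the $2\eps$-separated set $\Ret(x_0)$, so this term is $O(1/L)$ as well.

It remains to treat the part which contains $\zeta$. The functions
\[h_\Lambda(\lambda)=\int_{-\Lambda}^\Lambda e^{is(\lambda-k)}\frac{\zeta(s/L)}s\,ds\]
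converge pointwise and boundedly as $\Lambda\to\infty$, by the corresponding properties of the sine integral. The limit $h$ is a fixed bounded function of $L(\lambda-k)$, and two integrations by parts give $\abs{h(\lambda)}\leq C(1+L\abs{\lambda-k})^{-2}$. The part in question equals $\delta_{q1}\iota_0^*(h_\Lambda(A)F)$. So it converges to the smooth function $\delta_{q1}\iota_0^*(h(A)F)$.

The components of $\tilde\nabla_k^\ell h(A)F$ are $h(A)\nabla_{k,y}^m\nabla_{-k,x}^{\ell-m}F$, $0\leq m\leq\ell$. Evaluate $\nabla_{k,y}^m\nabla_{-k,x}^{\ell-m}F$ at $x=x_0$, on unit vectors of $T_{x_0}X$. This gives a tensor field in $y$. By \eqref{e:F}, it satisfies \eqref{e:peak} at $x_0$ after division by $Ck^{\ell/2}$. Lemma~\ref{l:spec} and \eqref{e:pull} now give $|\nabla^\ell\iota_0^*(h(A)F)|(x_0)\leq Ck^{\ell/2}/L$. No constant depends on $x_0$, and the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{t:exp}}\label{s:exp}

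Choose a smooth function $\sigma$ on $[0,\infty)$ with $\sigma=1$ on $[0,\frac14]$ and $\sigma=0$ on $[\frac12,\infty)$, and put $\sigma=0$ on $(-\infty,0)$. In this section $\tau\in C_0^\infty(\Real_+)$ is a fixed function with $\tau=1-\sigma$ on $(0,2]$. Let $E$ be the Heaviside function, with $E(0)=\frac12$. Then
\begin{equation}\label{e:split}
S_k^*(x)=S_{k,\sigma}(x)+\big(E(k-A)S_{k,\tau}\big)(x,x).
\end{equation}
We expand the two terms separately. Put $I_j(k)=\int_0^k\tau(\lambda/k)\lambda^{n-j}d\lambda$.

\begin{lemma}\label{l:low}
There is $a_*\in C^\infty(X)$ such that, for all $J\geq n+1$ and $\ell\in\N_0$,
\[S_{k,\sigma}=a_*+\sum_{j=0}^J\big(P_j(k)-I_j(k)\big)a_j+O(k^{n-J})\quad\text{in }C^\ell(X).\]
\end{lemma}

\begin{proof}
The function $\tilde\sigma(s)=-s\sigma'(s)$ belongs to $C_0^\infty(\Real_+)$, and
\[k\,\pr_kS_{k,\sigma}=S_{k,\tilde\sigma},\qquad k\,\pr_k(P_j-I_j)=k^{n+1-j}\int\tilde\sigma(s)s^{n-j}ds.\]
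By \eqref{e:smooth}, the $k$-derivative of $S_{k,\sigma}-\sum_{j\leq J}(P_j-I_j)a_j$ is $O(k^{n-J-1})$ in every $C^\ell(X)$. So this function converges in $C^\infty(X)$ as $k\to\infty$, with error $O(k^{n-J})$. The limit does not depend on $J$, since $P_j-I_j\to0$ for $j\geq n+2$.
\end{proof}

\begin{proposition}\label{p:high}
For all $J\in\N$ and $\ell\in\N_0$ we have, in $C^\ell(U)$,
\[\big(E(k-A)S_{k,\tau}\big)(x,x)=\sum_{j=0}^J\Big(I_j(k)\,a_j(x)+k^{n-j}Q_j(x,k)\Big)+O(k^{n-J+\ell+d+1}).\]
\end{proposition}

\begin{proof}
For $(y,x)\in D\times U$ put
\[g(\lambda;y,x)=\tau\Big(\frac\lambda k\Big)e^{-\lambda\psi(y,x)}\sum_{j=0}^Ja_j(y,x)\lambda^{n-j},\qquad
G(u;y,x)=\int e^{i\lambda u}g(\lambda;y,x)\,d\lambda.\]
Both depend on $(y,x)$ only through $(y',x')$. On the support of $g$, $\lambda$ is comparable to $k$, and $\psi^me^{-\lambda\psi}=O(k^{-m})$. Hence $\pr_\lambda^q\pr_{y,x}^\beta g=O(k^{n-q+\abs\beta})$. Integration by parts in $\lambda$ gives
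\begin{equation}\label{e:G}
|u^q\,\pr_{u,y,x}^\beta G|\leq C_{q,\beta}\,k^{n+1-q+\abs\beta}\qquad\text{for all }q\text{ and }\beta.
\end{equation}
In particular, $(1-\chi(u))G(u;y,x)$ is $O(k^{-\infty})$ as a Schwartz function of $u$.

Let $K(y,x)=\chi(\theta)G(\theta;y,x)$, where $\theta=\theta(y,x)$, and extend $K$ by zero to $X\times U$. We use \eqref{e:known} and \eqref{e:G} for $y\in B_x$, and the decay of $S_{k,\tau}$ off the diagonal for $y\notin B_x$. This gives $S_{k,\tau}-K=O(k^{n-J+m})$ in $C^m(X\times U)$ for every $m$. By \eqref{e:calc},
\[E(k-A)(S_{k,\tau}-K)=O(k^{n-J+\ell+d+1})\quad\text{in }C^\ell(X\times U).\]
So it suffices to expand $(E(k-A)K)(x,x)$. We have, pointwise and boundedly,
\begin{equation}\label{e:E}
E(k-\lambda)=\frac12-\frac1{2\pi i}\lim_{\Lambda\to\infty}\int_{1/\Lambda\leq\abs s\leq\Lambda}e^{is(\lambda-k)}\frac{ds}s.
\end{equation}
Apply this to $K$, and split the integral by means of \eqref{e:visits}. We obtain
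\[(E(k-A)K)(x,x)=K_0(x)+K_1(x),\]
where
\begin{align*}
K_0(x)&=\frac12G(0;x,x)-\frac1{2\pi i}\,\mathrm{p.v.}\!\int e^{-iku}\chi(u)\,G(u;x,x)\,\frac{du}u,\\
K_1(x)&=-\frac1{2\pi i}\sum_{t\in\Ret(x)}e^{-ikt}\int e^{-iku}\chi(u)\,G(u;t\circ x,x)\,\frac{du}{t+u}.
\end{align*}

In $K_0$ we may replace $\chi$ by $1$, with error $O(k^{-\infty})$. Then \eqref{e:E} gives
\[K_0(x)=\int_0^kg(\lambda;x,x)\,d\lambda+O(k^{-\infty})=\sum_{j=0}^JI_j(k)\,a_j(x)+O(k^{-\infty}).\]

In $K_1$ we insert
\begin{equation}\label{e:geom}
\frac1{t+u}=\sum_{q=0}^J\frac{(-u)^q}{t^{q+1}}+\frac{(-u)^{J+1}}{t^{J+1}(t+u)}.
\end{equation}
By \eqref{e:visits}, the last term of \eqref{e:geom} contributes
\[-\frac1{2\pi i}\int_{\abs s\geq\eps}e^{-iks}\,\iota_s^*\Big[\frac{(-\theta)^{J+1}K}{s\,(s-\theta)^{J+1}}\Big]ds.\]
Here $\abs{s-\theta}\geq\abs s/2$ on the support of $K$, and $\theta^{J+1}K=O(k^{n-J+\ell})$ in $C^\ell$ by \eqref{e:G}. The derivatives of $\iota_s$ are bounded uniformly in $s$. So this contribution is $O(k^{n-J+\ell})$ in $C^\ell(U)$.

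For the other terms of \eqref{e:geom}, Fourier inversion gives
\[\frac1{2\pi}\int e^{-iku}\chi(u)\,u^q\,G(u;y,x)\,du=i^q(\pr_\lambda^qg)(k;y,x)+b_{q,k}(y,x).\]
The error $b_{q,k}$ comes from $1-\chi$. By \eqref{e:G}, $(k^Mb_{q,k})\in\mathcal B$ for every $M$. By Proposition~\ref{p:sum}, these errors contribute $O(k^{-\infty})$ to $K_1$. Since $\tau=1$ near $1$, we arrive at
\[K_1(x)=-\sum_{q,m=0}^J\ \sum_{t\in\Ret(x)}\frac{e^{-ikt}}{(it)^{q+1}}\Big[a_m\,\pr_k^q\big(k^{n-m}e^{-k\psi}\big)\Big](t\circ x,x)+O(k^{n-J+\ell}).\]
By \eqref{e:inB}, the expression in square brackets is $k^{n-m-q}$ times an element of $\mathcal B$. So each series converges, by Proposition~\ref{p:sum}, and the terms with $m+q>J$ are $O(k^{n-J-1+\ell/2})$ in $C^\ell(U)$. The terms with $m+q=j\leq J$ add up to $k^{n-j}Q_j(x,k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
The function $k^{j-n}\pr_k^q(k^{n-j+q}e^{-k\psi})$ is $e^{-k\psi}$ times a polynomial in $k\psi$ with constant coefficients. So the convergence and smoothness of $Q_j$, and the bound \eqref{e:Qbound}, follow from \eqref{e:inB} and Proposition~\ref{p:sum}.

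Given $J\geq n+1$ and $\ell$, apply Lemma~\ref{l:low} and Proposition~\ref{p:high} with $J'=J+\ell+d+1$ in place of $J$. By \eqref{e:split},
\[S_k^*=a_*+\sum_{j=0}^{J'}\big(P_j(k)\,a_j+k^{n-j}Q_j\big)+O(k^{n-J})\quad\text{in }C^\ell(U).\]
The terms $P_ja_j$ with $j>J$ are $O(k^{n-J})$. The terms $k^{n-j}Q_j$ with $j\geq J$ are $O(k^{n-J+\ell/2})$ by \eqref{e:Qbound}. This proves \eqref{e:exp}.
\end{proof}

\section{Proofs of Theorem~\ref{t:rem}, Theorem~\ref{t:dio} and Theorem~\ref{t:C2}}\label{s:rem}

The lower bounds come from one identity. Since $S_p(t\circ x,x)=e^{it\lambda_p}S_p(x,x)$, we have $S_{k,\tau}(t\circ x,x)=\int e^{it\lambda}\tau(\lambda/k)\,dS_\lambda(x)$ for $\tau\in C_0^\infty(\Real_+)$. Inserting \eqref{e:R} and integrating by parts, we get
\begin{equation}\label{e:test}
S_{k,\tau}(t\circ x,x)=\sum_{j=0}^na_j(x)\int e^{it\lambda}\tau\Big(\frac\lambda k\Big)\lambda^{n-j}d\lambda
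-\int\pr_\lambda\Big[e^{it\lambda}\tau\Big(\frac\lambda k\Big)\Big]R_\lambda(x)\,d\lambda.
\end{equation}
The sum over $j$ is $O(k^{-\infty})$, uniformly for $t$ bounded away from $0$. From now on we fix $\tau\in C_0^\infty((0,1))$ with $\tau\geq0$ and $\tau\not\equiv0$, and we put
\[\mathcal M(x,k)=\sup_{0\leq\lambda\leq k}\abs{R_\lambda(x)}.\]

\begin{proposition}\label{p:lower}
There is $c>0$ such that, for all $x\in X$, $k\geq1$ and $t\geq1$,
\[\mathcal M(x,k)\geq\frac{c\,\kappa^n}t,\qquad\text{where }\ \kappa=\frac k{1+k\rho(t\circ x,x)^2}.\]
\end{proposition}

\begin{proof}
The constants are CR functions of weight $0$, so $\mathcal M(x,k)\geq R_0(x)\geq1/\operatorname{vol}(X)$. We may therefore assume that $\kappa$ exceeds a large constant.

Let $U$ be a set of our finite cover which contains $x$. Since $\rho(t\circ x,x)^2\leq1/\kappa$, we have $t\circ x\in B_x$. Put $s=t-\theta(t\circ x,x)$ and $y=s\circ x$. Then $\frac12\leq s\leq2t$, $\theta(y,x)=0$ and $\abs{y'-x'}^2\leq C/\kappa$. It follows that $\kappa\psi(y,x)\leq C$ and $\abs{a_0(y,x)}\geq c$. By \eqref{e:known} with $J=\ell=0$,
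\[\abs{S_{\kappa,\tau}(y,x)}\geq\abs{a_0(y,x)}\int e^{-\lambda\psi(y,x)}\tau\Big(\frac\lambda\kappa\Big)\lambda^nd\lambda-C\kappa^n\geq c\kappa^{n+1}.\]
On the other hand $\kappa\leq k$, so \eqref{e:test} gives $\abs{S_{\kappa,\tau}(y,x)}\leq C+Ct\kappa\,\mathcal M(x,k)$. As $\kappa$ is large, the two estimates prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rem}]
By Lemma~\ref{l:rec}(iv), $1+\log k\leq Ck^n\Theta_N(x,k)$. So Theorem~\ref{t:exp} with $J=n+1$ gives \eqref{e:upper} for all $k$ with $S_k=S_k^*$. The other values of $k$ form a discrete set. For them \eqref{e:upper} follows by a limit from the right, since $R_k$ is right continuous in $k$ with values in $C^\ell(X)$, and $\Theta_N$ is non-increasing in $k$.

The function
\[k^n\Theta_n(x,k)=\sup_{t\geq1}\frac1{t\,\big(k^{-1}+\rho(t\circ x,x)^2\big)^n}\]
is non-decreasing in $k$ and bounded below by a positive constant. Also, $R_\lambda(x)$ is bounded for $0\leq\lambda\leq1$. Hence \eqref{e:upper} with $\ell=0$ and $N=n$ gives the upper bound in \eqref{e:two}. The lower bound follows from Proposition~\ref{p:lower} by taking the supremum over $t$.
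\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dio}]
In this proof the constants may depend on $x$, and $\asymp$ means equality up to such constants. The quotient map $T^d\to\Real^r/\Z^r$ is given by an integer matrix $\Gamma$ of rank $r$, and $\nu=\Gamma\mu/2\pi$. So $\nu_1,\ldots,\nu_r$ are linearly independent over $\mathbb Q$, and $\dz{q\alpha}>0$ for all $q\in\N$ if $r\geq2$. For $r=1$ we put $\dz{q\alpha}=0$. We may assume $\nu_1>0$. The torus orbit is a compact embedded submanifold, so $\rho(t\circ x,x)\asymp\dz{t\nu}$.

Fix an integer $m\geq\max(\nu_1,1/\nu_1)$. For $q\in\N$, the time $t=mq/\nu_1$ satisfies $1\leq t\leq Cq$ and $\dz{t\nu}\leq m\dz{q\alpha}$. Conversely, for $t\geq1$, an integer $q$ nearest to $mt\nu_1$ satisfies $1\leq q\leq Ct$ and $\dz{q\alpha}\leq C\dz{t\nu}$. Thus \eqref{e:two} becomes
\begin{equation}\label{e:arith}
\mathcal M(x,k)\asymp k^n\sup_{q\in\N}\frac1{q\,\big(1+k\dz{q\alpha}^2\big)^n}.
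\end{equation}

(i) Dirichlet's theorem gives $q\leq Ck^{(r-1)/2}$ with $\dz{q\alpha}\leq k^{-1/2}$. Hence $\mathcal M(x,k)\geq ck^{n-(r-1)/2}$ for all $k\geq1$. The exponent is positive, because $r\leq d\leq n+1$. So $R_k(x)$ cannot be $o(k^{n-(r-1)/2})$. If $r\geq2$, each term of the supremum in \eqref{e:arith} tends to $0$ as $k\to\infty$ and is at most $1/q$. So the supremum tends to $0$, and $R_k(x)=o(k^n)$.

(ii) Since $\gamma\leq n$, the estimate $R_k(x)=O(k^{n-\gamma})$ is equivalent to $\mathcal M(x,k)=O(k^{n-\gamma})$. For $0<\delta\leq1$ we have
\[2^{-n}\delta^{-2\gamma}\leq\sup_{k\geq1}\,k^\gamma(1+k\delta^2)^{-n}\leq\delta^{-2\gamma}.\]
By \eqref{e:arith}, $\sup_{k\geq1}k^{\gamma-n}\mathcal M(x,k)$ is therefore finite exactly when $\inf_qq\dz{q\alpha}^{2\gamma}>0$. This condition holds for $\gamma<1/(2\omega(\alpha))$ and fails for $\gamma>1/(2\omega(\alpha))$. Since $1/(2\omega(\alpha))\leq n/2$ and $R_k(x)=O(k^n)$, we obtain \eqref{e:exponent}.

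(iii) For $r=1$ this follows from (i) and \eqref{e:upper}. Let $r\geq2$. By a theorem of Schmidt~\cite{Sch70}, $\omega(\alpha)=1/(r-1)$ whenever $1,\alpha_1,\ldots,\alpha_{r-1}$ are real algebraic numbers which are linearly independent over $\mathbb Q$. This settles the algebraic case. By the Borel--Cantelli lemma, $\omega(\alpha)=1/(r-1)$ for almost every $\alpha\in\Real^{r-1}$. For each of the countably many matrices $\Gamma$, the map $\mu\mapsto\alpha$ is a submersion on $\set{\nu_1\neq0}$. So the exceptional $\mu$ form a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C2}]
The estimate \eqref{e:Cl} follows from \eqref{e:upper}, since $\Theta_N\leq1$.

Suppose that $d=1$ and that the action is free. Choose $D$ so small that each orbit meets it in a connected set. Then $\Ret(x)=\frac{2\pi}{\mu_1}\Z\setminus\set0$, and $t\circ x=x$ for $t\in\Ret(x)$. So $Q_j$ is a linear combination of $a_0(x),\ldots,a_j(x)$ whose coefficients are bounded functions of $k$ alone. By \eqref{e:exp} with $J$ large, $R_k=O(k^n)$ in every $C^\ell(X)$.

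In all other cases we claim that there are $x\in X$ and $t>0$ such that the map $\Phi(y)=t\circ y$ fixes $x$ but is not the identity. If $d=1$, take a non-trivial element of a stabilizer. If $d\geq2$, then $\Phi$ is not the identity for any $t>0$, and we only need a closed orbit. Its existence is well known, and can be seen as follows. Choose $v\in\Real^d$ outside all proper subspaces of the form $\Real\mu+\mathfrak h$, with $\mathfrak h$ a rational subspace; there are countably many of these. Put $V=\sum v_jT_j$, and let $x$ be a critical point of $\xi(V)$. By Cartan's formula, $d\xi(V,\cdot)=-d(\xi(V))=0$ at $x$, so $V(x)\in\Real T(x)$. Thus $v\in\Real\mu+\mathfrak h_x$, where $\mathfrak h_x$ is the Lie algebra of the stabilizer of $x$. By the choice of $v$, this subspace is $\Real^d$. So the torus orbit of $x$ is a circle, and the claim is proved.

The map $\Phi$ is a non-trivial isometry of a connected manifold, so $d\Phi_x$ is not the identity. It fixes $T(x)$ and preserves $\ker\xi(x)$. Hence there is a curve $y(u)$ with $y(0)=x$ and $\dot y(0)\in\ker\xi(x)$ such that $d\Phi_x\dot y(0)-\dot y(0)$ is a non-zero vector of $\ker\xi(x)$. Put $f(u)=\varphi(t\circ y(u),y(u))$. Then $f(0)=f'(0)=0$ by \eqref{e:phase}, and $\operatorname{Im}f''(0)>0$ by Lemma~\ref{l:psi}. As in \eqref{e:hess},
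\begin{equation}\label{e:last}
\frac{d^2}{du^2}S_{k,\tau}\big(t\circ y(u),y(u)\big)\Big|_{u=0}=ik^{n+2}a_0(x)f''(0)\int\tau(s)s^{n+1}ds+O(k^{n+1}).
\end{equation}
If \eqref{e:lead} held in $C^2(X)$, we would have $\norm{R_\lambda}_{C^2(X)}=o(\lambda^{n+1})$. By \eqref{e:test}, the left side of \eqref{e:last} would then be $o(k^{n+2})$. This contradicts $f''(0)\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG81}
L.~Boutet de Monvel and V.~Guillemin, \emph{The spectral theory of Toeplitz operators}, Ann.\ of Math.\ Studies, vol.~99, Princeton University Press, 1981.

\bibitem{BS76}
L.~Boutet de Monvel and J.~Sj\"ostrand, \emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\H{o}}, Ast\'erisque \textbf{34--35} (1976), 123--164.

\bibitem{CG23}
Y.~Canzani and J.~Galkowski, \emph{Weyl remainders: an application of geodesic beams}, Invent.\ Math.\ \textbf{232} (2023); arXiv:2010.03969.

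\bibitem{CHH25}
C.-C.~Chang, H.~Herrmann and C.-Y.~Hsiao, \emph{On the second coefficient in the semi-classical expansion of Toeplitz operators}, Anal.\ Math.\ Phys.\ (2025), doi:10.1007/s13324-025-01105-2; arXiv:2412.11697.

\bibitem{DLM06}
X.~Dai, K.~Liu and X.~Ma, \emph{On the asymptotic expansion of Bergman kernel}, J.\ Differential Geom.\ \textbf{72} (2006), 1--41.

\bibitem{DG75}
J.~J.~Duistermaat and V.~Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent.\ Math.\ \textbf{29} (1975), 39--79.

\bibitem{HHL17}
H.~Herrmann, C.-Y.~Hsiao and X.~Li, \emph{Szeg\H{o} kernels and equivariant embedding theorems for CR manifolds}, arXiv:1710.04910.

\bibitem{HHL18}
H.~Herrmann, C.-Y.~Hsiao and X.~Li, \emph{Szeg\H{o} kernel asymptotic expansion on strongly pseudoconvex CR manifolds with $S^1$ action}, Internat.\ J.\ Math.\ \textbf{29} (2018), 1850061.

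\bibitem{HHL20}
H.~Herrmann, C.-Y.~Hsiao and X.~Li, \emph{Torus equivariant Szeg\H{o} kernel asymptotics on strongly pseudoconvex CR manifolds}, Acta Math.\ Vietnam.\ \textbf{45} (2020); arXiv:1808.01927.

\bibitem{HHMS23}
H.~Herrmann, C.-Y.~Hsiao, G.~Marinescu and W.-C.~Shen, \emph{Semi-classical spectral asymptotics of Toeplitz operators on CR manifolds}, arXiv:2303.17319.

\bibitem{JP07}
D.~Jakobson and I.~Polterovich, \emph{Estimates from below for the spectral function and for the remainder in local Weyl's law}, Geom.\ Funct.\ Anal.\ \textbf{17} (2007), 806--838.

\bibitem{PS26}
M.~Palmieri and W.-C.~Shen, \emph{Toeplitz coefficients and the Lu--Tian correspondence on Sasakian manifolds}, arXiv:2611.21343.

\bibitem{P09}
R.~Paoletti, \emph{On the Weyl law for Toeplitz operators}, arXiv:0806.0225.

\bibitem{P12}
R.~Paoletti, \emph{Asymptotics of Szeg\H{o} kernels under Hamiltonian torus actions}, Israel J.\ Math.\ \textbf{191} (2012); arXiv:1006.4273.

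\bibitem{SV97}
Yu.~Safarov and D.~Vassiliev, \emph{The asymptotic distribution of eigenvalues of partial differential operators}, Transl.\ Math.\ Monographs, vol.~155, Amer.\ Math.\ Soc., 1997.

\bibitem{Sa23}
N.~Savale, \emph{Quantitative version of Weyl's law}, arXiv:2303.01407.

\bibitem{Sch70}
W.~M.~Schmidt, \emph{Simultaneous approximation to algebraic numbers by rationals}, Acta Math.\ \textbf{125} (1970), 189--201.

\bibitem{Sh19}
W.-C.~Shen, \emph{Asymptotics of torus equivariant Szeg\H{o} kernel on a compact CR manifold}, Bull.\ Inst.\ Math.\ Acad.\ Sin.\ (N.S.) \textbf{14} (2019), 331--383.

\bibitem{Z20}
S.~Zelditch, \emph{$L^\infty$ norms of Husimi distributions of eigenfunctions}, arXiv:2010.13212.

\bibitem{ZZ18}
S.~Zelditch and P.~Zhou, \emph{Pointwise Weyl law for partial Bergman kernels}, arXiv:1805.05203.

\end{thebibliography}
\end{document}
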